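\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Degenerate bubbles by a dimension count]
{A short proof of the characterization\\ of degenerate bubbles of the $H$-system}
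\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerra, Lamy and Zemas characterized the degenerate finite-energy solutions of
\[
\Delta\omega=2\omega_x\wedge\omega_y\quad\text{in }\R^2
\]
by a system of residue equations. We give a short and elementary proof of their
theorem. In place of the construction of minimal surfaces with planar ends, we
count linear conditions on a space of polynomials, and use the residue theorem
to find relations among these conditions. The count also gives the dimension of
the kernel of the linearized operator and a formula for all of its elements.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the second variation of the conformally invariant
functional
\[
\E(u):=\frac12\int_{\R^2}|\nabla u|^2+\frac23\int_{\R^2}\langle u,u_x\wedge u_y\rangle,
\qquad u\in\dot H^1(\R^2;\R^3).
\]
Here $\dot H^1$ is the space of maps with square integrable gradient, constants
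included, and we identify it with $H^1(\Sph;\R^3)$ by stereographic projection.
The Euler--Lagrange equation of $\E$ is the \emph{$H$-system}, whose conformal
solutions parametrize surfaces of mean curvature one.

\begin{definition}
By a \emph{bubble} we mean a distributional solution
$\omega\in\dot H^1(\R^2;\R^3)$ of
\begin{equation}\label{eq:H}
\Delta\omega=2\,\omega_x\wedge\omega_y.
\end{equation}
\end{definition}

Brezis and Coron \cite[Lemma A.1]{BC} found all bubbles. We write $z=x+iy$.

\begin{theorem}[Classification of bubbles \cite{BC}]
For every bubble $\omega$ there are coprime $P,Q\in\C[z]$ and $b\in\R^3$ such that
\begin{equation}\label{eq:form}
\omega=\pi\circ\varphi+b,\qquad \varphi:=\frac PQ,\qquad
\pi(\zeta):=\frac{(2\Re\zeta,\;2\Im\zeta,\;|\zeta|^2-1)}{|\zeta|^2+1}.
\end{equation}
\end{theorem}

The integer $k:=\max\{\deg P,\deg Q\}$ is the \emph{degree} of $\omega$; we only
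consider non-constant bubbles, so $k\geq1$. The bubbles of degree $k$ depend on
$4k+5$ real parameters, and differentiating in any of them produces an element
of the kernel of
\[
\E''(\omega)[u]=-\Delta u+2(\omega_x\wedge u_y+u_x\wedge\omega_y).
\]

\begin{definition}
We call a bubble $\omega$ of degree $k$ \emph{degenerate} when
$\dim\ker\E''(\omega)>4k+5$.
\end{definition}

Non-degeneracy was established for $k=1$ in \cite{CM,Is,Mu} and for
$\varphi=z^k$ in \cite{SWZZ}, and it was conjectured to hold in general. Guerra,
Lamy and Zemas \cite{GLZ} disproved the conjecture and determined exactly when it
fails. Their criterion involves the \emph{branch points} of $\omega$, that is,
the points of $\Sph$ at which its differential vanishes.

\begin{theorem}[Characterization of degenerate bubbles \cite{GLZ}]\label{thm:main}
Let $\omega$ be a bubble of degree $k$ with distinct branch points
$p_1,\dots,p_n$, written as in \eqref{eq:form} in a conformal coordinate $z$ in
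which all $p_j$ are finite. Set $\varphi_j:=\varphi$ if $\varphi(p_j)\neq\infty$,
and $\varphi_j:=-1/\varphi$ otherwise. Let $\cH$ be the complex vector space of
the functions
\begin{equation}\label{eq:h}
h(z)=\frac{R(z)}{(z-p_1)\cdots(z-p_n)},\qquad R\in\C[z],\quad\deg R\leq n-4,
\end{equation}
(only $R=0$ being allowed if $n<4$) which satisfy
\begin{equation}\label{eq:res}
\Res_{p_j}\big(h/\varphi_j'\big)=0\qquad\text{for }j=1,\dots,n.
\end{equation}
Then $\omega$ is degenerate if and only if $\cH\neq\{0\}$. More precisely,
\begin{equation}\label{eq:dim}
\dim\ker\E''(\omega)=4k+5+2\dim_\C\cH.
\end{equation}
If $\varphi$ has at most one multiple pole, then every $\varphi_j'$ in
\eqref{eq:res} may be replaced by $(P/Q)'$.
\end{theorem}

In \cite[Theorem 1.4]{GLZ} the residue equations are written with $(P/Q)'$
throughout. This presupposes a normalization such as the one in the last
sentence, which can always be achieved by rotating $\omega$. Without a
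normalization the passage to $-1/\varphi$ at the poles cannot be omitted, as we
show in Remark~\ref{rem:poles}.

The proof in \cite{GLZ} uses an integrability result of Gulliver and White
\cite{GW} to reduce the problem to the equation $\Delta f+|\nabla\omega|^2f=0$.
This equation is then treated by the method of Montiel and Ros \cite{MR}, see
also \cite{EK} and the extension to conical metrics in \cite{KZ}. One identifies
$f$ with the support function of a branched minimal surface. To recover $f$ from
$h$, one integrates Weierstrass data, checks the periods, expands the surface at
its ends and removes the singularities of the support function.

Our proof needs none of these constructions, nor the result of \cite{GW}. Every
polynomial $G$ of degree at most $2k$ gives an explicit solution $f_G$ of the
scalar equation, which is smooth provided $G$ satisfies $2k-2$ linear conditions
at the branch points. \emph{By the residue theorem, each $h\in\cH$ is a linear
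relation among these conditions.} A non-zero $h$ therefore forces an additional
solution to exist, and we never have to construct it from $h$. Apart from
elliptic regularity, we use only the theorems of Liouville and of residues,
uniqueness for linear ODEs, and linear algebra.

Several ingredients are known. The splitting into tangential and normal parts,
with its Hopf-type argument, comes from \cite{GLZ,GW}. The function $h_f$ of
Lemma~\ref{lem:upper} and the value of the nullity of the scalar equation come
from \cite{EK,MR}. The formula for $f_G$ is the classical linearization of
Liouville's formula, used recently in \cite{CZ}, and solutions with a meromorphic
complex gradient, such as $f_G$, are studied in \cite{XZ}. Other links between
additional solutions and deformations of maps appear in \cite{Ej,KZ}. Finally,
obtaining relations from the residue theorem is a device familiar from proofs of
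the Riemann--Roch theorem. Our contribution is the dimension count which combines
these ingredients, together with the direct proofs of the individual steps.

For completeness we also recover the examples of \cite{GLZ}, see also \cite{MR}.

\begin{corollary}[Examples]\label{cor:ex}
Bubbles with at most three branch points are non-degenerate; this covers the cases
$k\leq2$ and $\varphi=z^k$. In degree three, the degenerate bubbles are exactly
those with $\varphi=(z^3+2)/z$, up to M\"obius transformations of the domain and
of the target.
\end{corollary}

\section{Characterization of degenerate bubbles by a dimension count}

We fix $\omega$ and $z$ as in Theorem~\ref{thm:main}, take $b=0$, and put
$d:=\dim_\C\cH$ and $\Omega:=\C\setminus\{p_1,\dots,p_n\}$. We write $\cP_{2k}$
for the space of complex polynomials of degree at most $2k$. Subscripts $z,\bar z$
denote Wirtinger derivatives, and $\langle\cdot,\cdot\rangle$ and $\wedge$ are
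extended bilinearly to $\C^3$. Let
\[
S:=|P|^2+|Q|^2>0,\qquad W:=P'Q-PQ',\qquad E:=\big(Q^2-P^2,\;i(Q^2+P^2),\;2PQ\big).
\]
Then $\langle E,E\rangle=\langle E,\omega\rangle=0$ and
$\langle E,\bar E\rangle=2S^2$, and differentiating \eqref{eq:form} gives
\begin{equation}\label{eq:rho}
\omega_{\bar z}=\frac{\overline W}{S^2}\,E,\qquad
\rho:=|\omega_z|^2=\frac{2|W|^2}{S^2}.
\end{equation}
Thus the $p_j$ are the zeros of $W$; let $\mu_j\geq1$ be their orders. In the
chart $w=1/z$ the density $\tilde\rho:=|\omega_w|^2=|z|^4\rho$ is smooth and
positive at $w=0$, because $\infty$ is not a branch point. As $S$ grows like
$|z|^{2k}$, this means that
\begin{equation}\label{eq:RH}
\mu_1+\dots+\mu_n=\deg W=2k-2.
\end{equation}
Since $SS_{z\bar z}-|S_z|^2=|W|^2$, we also have Liouville's equation
\begin{equation}\label{eq:liouville}
(\log\rho)_{z\bar z}=-2(\log S)_{z\bar z}=-\rho\qquad\text{in }\Omega.
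\end{equation}
Set $Q_j:=Q$ if $Q(p_j)\neq0$, and $Q_j:=P$ otherwise. In both cases
$Q_j(p_j)\neq0$, and near $p_j$
\begin{equation}\label{eq:local}
\varphi_j'=\frac{W}{Q_j^2},\qquad
\rho=\frac{2|\varphi_j'|^2}{(1+|\varphi_j|^2)^2},\qquad
(\log\rho)_z=\frac{\varphi_j''}{\varphi_j'}
-\frac{2\overline{\varphi_j}\,\varphi_j'}{1+|\varphi_j|^2}.
\end{equation}

We begin with the reduction to the real vector space
\[
N:=\{f\in C^\infty(\Sph;\R):\ f_{z\bar z}+\rho f=0\text{ in }\C\}.
\]

\begin{proposition}[Splitting]\label{prop:split}
The map $u\mapsto(\langle u,E\rangle,\langle u,\omega\rangle)$ is a real-linear
isomorphism from $\ker\E''(\omega)$ onto $\cP_{2k}\times N$. In particular,
$\dim\ker\E''(\omega)=4k+2+\dim N$.
\end{proposition}

\begin{proof}
By conformal invariance, and since a point has zero capacity, the elements of the
kernel are weak solutions on all of $\Sph$ of a linear elliptic system with smooth
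coefficients. Hence the kernel consists of the maps $u\in C^\infty(\Sph;\R^3)$ for
which
\[
Ju:=-\tfrac14\E''(\omega)[u]
=u_{z\bar z}-i\,(u_{\bar z}\wedge\omega_z+\omega_{\bar z}\wedge u_z)
\]
vanishes. The map $\pi$ is conformal and $\pi_x\wedge\pi_y$ points into the ball,
so $\omega\wedge\omega_x=-\omega_y$, $\omega\wedge\omega_y=\omega_x$ and
$\omega_x\wedge\omega_y=-2\rho\,\omega$. These identities and \eqref{eq:H} read
\[
i\,\omega\wedge\omega_z=\omega_z,\qquad
i\,\omega_{\bar z}\wedge\omega=\omega_{\bar z},\qquad
i\,\omega_z\wedge\omega_{\bar z}=\rho\,\omega=-\omega_{z\bar z}.
\]
For any $u\in C^\infty(\Sph;\R^3)$, with $F:=\langle u,E\rangle$ and
$f:=\langle u,\omega\rangle$, they give
\begin{align}
\langle Ju,\omega\rangle
&=\langle u_{z\bar z},\omega\rangle+\langle u_{\bar z},\omega_z\rangle
+\langle u_z,\omega_{\bar z}\rangle=f_{z\bar z}+\rho f,\label{eq:normal}\\
\langle Ju,\omega_{\bar z}\rangle
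&=\langle u_{z\bar z},\omega_{\bar z}\rangle+\langle u_{\bar z},\omega_{z\bar z}\rangle
=\partial_z\langle u_{\bar z},\omega_{\bar z}\rangle
=\partial_z\big(\overline W S^{-2}F_{\bar z}\big).\label{eq:tangent}
\end{align}

Suppose that $Ju=0$. Then $f\in N$ by \eqref{eq:normal}. By \eqref{eq:tangent},
the function $\langle u_{\bar z},\omega_{\bar z}\rangle=\overline WS^{-2}F_{\bar z}$
is antiholomorphic in $\C$. It tends to zero at infinity, so it vanishes. Hence
$F$ is entire, and $F\in\cP_{2k}$ because $F=O(|z|^{2k})$.

Conversely, let $(F,f)\in\cP_{2k}\times N$. The only real vector field with
$\langle u,E\rangle=F$ and $\langle u,\omega\rangle=f$ is
\begin{equation}\label{eq:u}
u=S^{-2}\Re(F\bar E)+f\omega.
\end{equation}
It is smooth also at $\infty$: the quotient $F\bar E/S^2$ does not change when
$P,Q,F$ are replaced by $w^kP,w^kQ,w^{2k}F$, which are polynomials in $w=1/z$, the
first two not both zero at $w=0$. By \eqref{eq:normal} and \eqref{eq:tangent}, the
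real vector $Ju$ is orthogonal to $\omega$, $\omega_x$ and $\omega_y$. So $Ju=0$
in $\Omega$, and hence everywhere.
\end{proof}

We must show that $\dim N=3+2d$. For the upper bound, we associate to $f\in N$ the
function
\[
h_f:=\rho\,(f_z/\rho)_z=f_{zz}-(\log\rho)_z\,f_z\qquad\text{on }\Omega,
\]
and we set $N_0:=\{f\in N:\ h_f=0\}$.

\begin{lemma}\label{lem:upper}
We have $h_f\in\cH$ for all $f\in N$, and $\dim N_0\leq3$. Consequently
$\dim N\leq3+2d$.
\end{lemma}

\begin{proof}
By \eqref{eq:liouville} and the equation for $f$,
\[
(h_f)_{\bar z}=-(\rho f)_z+\rho f_z+\rho_zf=0\qquad\text{in }\Omega.
\]
By \eqref{eq:local}, $h_f=O(|z-p_j|^{-1})$ near $p_j$. In the chart $w=1/z$ we
have $h_f=z^{-4}\tilde\rho\,(f_w/\tilde\rho)_w$, so $h_f=O(|z|^{-4})$ at infinity.
Therefore $h_f$ has the form \eqref{eq:h}.

To check \eqref{eq:res}, consider $\psi:=f_z/\varphi_j'$ in a punctured
neighborhood of $p_j$. By \eqref{eq:local},
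\[
\dd\psi-\frac{h_f}{\varphi_j'}\,\dd z
=-\frac{2\overline{\varphi_j}\,f_z}{1+|\varphi_j|^2}\,\dd z
-\frac{2\overline{\varphi_j'}\,f}{(1+|\varphi_j|^2)^2}\,\dd\bar z,
\]
and the right-hand side is bounded. Integrating over the circle
$|z-p_j|=\varepsilon$, we find that $\Res_{p_j}(h_f/\varphi_j')=O(\varepsilon)$.
So the residue is zero, and $h_f\in\cH$.

If $f\in N_0$, then $f_{zz}=(\log\rho)_zf_z$ and $f_{z\bar z}=-\rho f$. As $f$ is
real, these equations determine all its second derivatives, and $(f,f_x,f_y)$
solves a homogeneous linear ODE along every smooth path in the connected set
$\Omega$. Thus $f$ is determined by the value of this triple at one point, and
$\dim N_0\leq3$. The last claim follows by applying the rank--nullity theorem to
the real-linear map $f\mapsto h_f$.
\end{proof}

We turn to the lower bound. For $G\in\cP_{2k}$ define
\[
f_G:=\frac1\rho\Big(\rho\,\frac GW\Big)_z
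=\Big(\frac GW\Big)'+(\log\rho)_z\,\frac GW\qquad\text{on }\Omega.
\]
The function $g_j:=G/Q_j^2$ is holomorphic near $p_j$, and we consider the subspace
\begin{equation}\label{eq:G}
\cG:=\big\{G\in\cP_{2k}:\ g_j^{(r)}(p_j)=0\text{ for }1\leq j\leq n
\text{ and }1\leq r\leq\mu_j\big\}.
\end{equation}
Although we will not use it, there is a simple picture behind these definitions.
The polynomials $G\in\cG$ are those for which the deformation $\varphi+tG/Q^2$
keeps the branch points and their orders fixed to first order in $t$. The
corresponding variation of $\log\rho$ is $2\Re f_G$, and the equation defining $N$
is the linearization of \eqref{eq:liouville}.

\begin{lemma}\label{lem:explicit}
If $G\in\cG$, then $f_G$ extends smoothly to $\Sph$ and $\Re f_G,\Im f_G\in N$.
The map $G\mapsto f_G$ is injective, and $f_G\in N_0$ whenever $f_G$ is
real-valued.
\end{lemma}

\begin{proof}
Near $p_j$ we have $G/W=g_j/\varphi_j'$, so \eqref{eq:local} gives
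\[
f_G=\frac{g_j'}{\varphi_j'}-\frac{2\overline{\varphi_j}\,g_j}{1+|\varphi_j|^2}.
\]
This is smooth at $p_j$, where $\varphi_j'$ vanishes to order $\mu_j$ and $g_j'$
to at least the same order. In the chart $w=1/z$ we have
$f_G=(\tilde\rho\,\xi)_w/\tilde\rho$ with $\xi:=-w^2\,G/W$. By \eqref{eq:RH},
$\xi$ is holomorphic at $w=0$, so $f_G$ is smooth there as well.

Next, \eqref{eq:liouville} yields
\[
(f_G)_{\bar z}=-\rho\,G/W\qquad\text{in }\Omega.
\]
This identity shows that $f_G$ determines $G$. Differentiating it in $z$, we obtain
$(f_G)_{z\bar z}=-\rho f_G$. If $f_G$ is real, conjugating it shows that
$(f_G)_z/\rho=-\overline{G/W}$ is antiholomorphic, and so $f_G\in N_0$.
\end{proof}

By \eqref{eq:RH}, the space $\cG$ is cut out of the $(2k+1)$-dimensional space
$\cP_{2k}$ by $2k-2$ linear conditions. The key observation is that the elements
of $\cH$ are relations among them.

\begin{lemma}\label{lem:count}
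We have $\dim_\C\cG\geq3+d$.
\end{lemma}

\begin{proof}
Let $h\in\cH$. At $p_j$ the function $h/\varphi_j'$ has a pole of order at most
$\mu_j+1$ and no residue, so its principal part is
\[
\sum_{r=1}^{\mu_j}\frac{c_{j,r}(h)}{(z-p_j)^{r+1}}.
\]
For every $G\in\cP_{2k}$, the rational function $hG/W$ is holomorphic in $\Omega$,
equals $g_jh/\varphi_j'$ near $p_j$, and is $O(|z|^{-2})$ at infinity by
\eqref{eq:h} and \eqref{eq:RH}. The residue theorem gives
\[
0=\sum_{j=1}^n\Res_{p_j}\frac{hG}{W}
=\sum_{j=1}^n\sum_{r=1}^{\mu_j}c_{j,r}(h)\,\frac{g_j^{(r)}(p_j)}{r!}
\qquad\text{for all }G\in\cP_{2k}.
\]
The linear map $h\mapsto(c_{j,r}(h))$ is injective: if all the coefficients vanish,
then $h$ has no poles and tends to zero at infinity, so $h=0$. Hence the $2k-2$
conditions in \eqref{eq:G} satisfy $d$ independent relations, and
$\dim_\C\cG\geq(2k+1)-(2k-2-d)=3+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
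Consider the real-linear map $\cG\to N$, $G\mapsto\Im f_G$. By
Lemma~\ref{lem:explicit}, its kernel embeds into $N_0$. Lemmas~\ref{lem:upper} and
\ref{lem:count} now give
\begin{equation}\label{eq:chain}
3+2d\;\geq\;\dim N\;\geq\;2\dim_\C\cG-\dim N_0\;\geq\;2(3+d)-3\;=\;3+2d.
\end{equation}
So $\dim N=3+2d$, and Proposition~\ref{prop:split} yields \eqref{eq:dim}, and with
it the characterization.

It remains to justify the last sentence of the theorem. If $\varphi$ has no
multiple pole, then $\varphi_j=\varphi$ for all $j$. Suppose that $p_1$ is its only
multiple pole, and let $h$ be as in \eqref{eq:h}. Since $h/\varphi'$ is holomorphic
at $p_1$, we only have to show that the equation in \eqref{eq:res} with $j=1$
follows from the others. For $j\geq2$, the function $\varphi^2-\varphi(p_j)^2$
vanishes at $p_j$ to order at least $\mu_j+1$, so the residue of
$hP^2/W=\varphi^2h/\varphi'$ at $p_j$ is $\varphi(p_j)^2\Res_{p_j}(h/\varphi')=0$.
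By the residue theorem, $hP^2/W=h/\varphi_1'$ has no residue at $p_1$ either.
\end{proof}

\begin{remark}\label{rem:formula}
Equality holds throughout \eqref{eq:chain}, so $\dim_\C\cG=3+d$ and
$G\mapsto\Im f_G$ maps $\cG$ onto $N$. By \eqref{eq:rho} and \eqref{eq:u}, the
elements of $\ker\E''(\omega)$ are therefore exactly the maps
\[
u=\frac{\Re(F\bar E)}{S^2}+\Im\Big(\frac{G'S-2GS_z}{WS}\Big)\,\omega,
\qquad F\in\cP_{2k},\quad G\in\cG.
\]
\end{remark}

For the examples it is useful to read the criterion intrinsically. As $h$ ranges
over \eqref{eq:h}, $h\,\dd z^2$ ranges over the meromorphic quadratic differentials
on $\Sph$ whose poles are simple and lie among the branch points. The residues in
\eqref{eq:res} are those of the one-forms $h\,\dd z^2/\dd\varphi_j$. They can thus
be computed in any coordinate, even one with a branch point at $\infty$. Moreover,
a M\"obius transformation of the target multiplies $1/\varphi_j'$ by
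$c_j+O(|z-p_j|^{\mu_j+1})$ with $c_j\neq0$, and so it does not affect
\eqref{eq:res}.

\begin{proof}[Proof of Corollary \ref{cor:ex}]
If $n\leq3$, then $\cH=\{0\}$. This applies to $z^k$, which can branch only at $0$
and $\infty$, and to $k\leq2$ by \eqref{eq:RH}. If $k=3$ and $\omega$ is
degenerate, then $n=4$ and all $\mu_j=1$. After M\"obius transformations, $\infty$
is a double pole of $\varphi$, the remaining pole is $0$, and
$\varphi=(z^3+az^2+2)/z$ for some $a\in\C$. Then $W=2z^3+az^2-2$, and $h$ is a
multiple of $1/W$. The condition at $\infty$ concerns the form
$P^2W^{-2}\,\dd z=\frac14\big(1+a/z+O(z^{-2})\big)\dd z$, so it holds exactly when
$a=0$. For $a=0$ there are indeed four branch points, and the other three
conditions hold because $\dd z/(W\varphi')=\frac14z^2(z^3-1)^{-2}\,\dd z$ is exact.
\end{proof}

\begin{remark}\label{rem:poles}
Let $\varphi=z^2+z^{-2}$. Its branch points are the double poles $0,\infty$ and the
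four roots of $\zeta^4=1$. The relevant quadratic differentials $h\,\dd z^2$ are
given by
\[
h=\frac{r_0+r_1z+r_2z^2}{z(z^4-1)},\qquad\text{and}\qquad
\Res_\zeta\frac{h}{\varphi'}=\frac{r_2\zeta-r_0\zeta^3}{32}.
\]
These four residues vanish exactly when $h$ is a multiple of $h_0:=1/(z^4-1)$. The
form $h_0\,\dd z/\varphi'=\frac12z^3(z^4-1)^{-2}\,\dd z$ is exact, so it has no
residue at any of the six branch points. However,
$\Res_0\big(h_0/(-1/\varphi)'\big)=\frac12$. Hence $\cH=\{0\}$ and the bubble is
non-degenerate, although the equations written with $(P/Q)'$ at every branch point
have a non-zero solution. A M\"obius change of $z$ makes all the branch points
finite and leaves these residues unchanged.
\end{remark}

\end{document}
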